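\documentclass[a4paper,10pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\1}{\mathbf 1}

\begin{document}

\begin{center}
\LARGE A two-moment proof of the detection boundary\\ in heterogeneous bump regression
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the detection boundary of Enikeeva, Munk and Werner for a
simultaneous bump in the mean and the variance of Gaussian observations. The argument uses the
mean and the variance of one log-likelihood ratio, together with the inequalities of Markov and
Chebyshev. It treats lower and upper bounds and all regimes at once: the boundary is where the
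Kullback--Leibler divergence of the bump equals the logarithm of the number of its possible
positions.

The same proof gives the sharp constants for a non-vanishing bump in the variance, and it shows
that the height of the bump need not be known to attain the boundary. Both questions were left
open in the original work.
\end{abstract}

{\it Keywords:} minimax testing, bump detection, Kullback--Leibler divergence, adaptation.

{\it AMS classification numbers:} Primary 62G10, Secondary 62G08, 62C20.

\section{Introduction}

Consider the observations
\begin{equation}\label{eq:model}
Y_i=\Delta_n 1_{I_n}(i/n)+\sqrt{\sigma_0^2+\sigma_n^2\,1_{I_n}(i/n)}\;Z_i,\qquad i=1,\dots,n,
\end{equation}
with independent standard normal $Z_i$ and $\Delta_n,\sigma_0,\sigma_n>0$. On the interval
$I_n\subset[0,1]$ the mean and the variance rise together, as happens for instance in ion channel
recordings. This is the \textbf{heterogeneous bump regression (HBR)} model of Enikeeva, Munk \&
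Werner \cite{emw}. Their main result determines, with exact constants, how large the bump must be
to be detected when its position is unknown. The purpose of this note is to prove that result by
a short and elementary argument.

\subsection{Detailed setting and scope of this paper}

As in \cite{emw}, the sample consists of $l=1/|I_n|$ disjoint blocks of $m=n|I_n|$ observations,
where $l$ and $m$ are integers, and the bump occupies one block. The parameters $\sigma_0$,
$\sigma_n$ and $|I_n|$ are known, while $\Delta_n$ may be known or unknown. We suppress the index
$n$ and write
\[
d=\frac{\Delta_n}{\sigma_0},\qquad k=\frac{\sigma_n^2}{\sigma_0^2},\qquad h=\log l=-\log|I_n|,
\]
so $k$ is the parameter $\kappa_n^2$ of \cite{emw}. From now on the data are divided by
$\sigma_0$. Under the null hypothesis $\PP_0$ all $Y_i$ are then $\mathcal N(0,1)$. Under the
alternative $\PP_j$, $1\le j\le l$, those in the $j$-th block $A_j$ are $\mathcal N(d,1+k)$
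instead. The errors of a test $\Phi:\mathbb R^n\to\{0,1\}$ are
\[
\bar\alpha(\Phi)=\PP_0(\Phi=1),\qquad \bar\beta(\Phi)=\max_{1\le j\le l}\PP_j(\Phi=0).
\]
We write $\EE_j$ and $\VV_j$ for expectation and variance under $\PP_j$. Theorem numbers of
\cite{emw} refer to the arXiv version.

\subsection{Analytical tools and literature review}

\paragraph{Literature review.} For constant variance the detection boundary is
$\sqrt m\,d=\sqrt{2h}$; see D\"umbgen \& Spokoiny \cite{ds}, Chan \& Walther \cite{cw} and Frick,
Munk \& Sieling \cite{fms}. Variance changes that are only a nuisance are treated in \cite{psm},
and dependent noise in \cite{empw}. To our knowledge the only previous proof for the HBR model is
that of \cite{emw}. Its lower bounds combine a law of large numbers for triangular arrays with
fractional moments of the likelihood ratio. Its upper bounds rest on deviation inequalities for
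non-central $\chi^2$ variables. Both are followed by separate expansions in each regime. The proof
below needs none of these tools, and the regimes enter only when an explicit formula is evaluated
at the end.

\paragraph{Tools.} The two general inequalities that we use are known, and we include their
proofs. Lemma \ref{lem:lower} is the truncated second moment method (see Ingster \& Suslina
\cite{is}), in the form that information theory calls soft covering (Hayashi \cite{hay}, Cuff
\cite{cuff}). Lemma \ref{lem:upper} is the usual Markov bound for a likelihood ratio scan.
Oren-Loberman et al.\ \cite{ojbh} recently applied it to blocks of inflated variance, without
sharp constants. Closest to our argument is Theorem 1.1 of Chatterjee \& Diaconis \cite{cd}. It
shows that an average of $l$ independent likelihood ratios concentrates once $\log l$ exceeds the
Kullback--Leibler divergence by more than the fluctuations of the log-likelihood ratio, and that
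it fails to do so in the opposite case. We take from there the threshold halfway between the two
quantities. The contribution of this note is to show that this principle, with the variance bound
of Lemma \ref{lem:moments} and a classical monotonicity property (Anderson \cite{and}), yields the
whole HBR boundary.

\subsection{Organization of the paper}

Section \ref{sec:overview} states the main theorem and Section \ref{sec:method} three lemmas.
Sections \ref{sec:lower} and \ref{sec:upper} give finite sample lower and upper bounds, and
Section \ref{sec:concl} concludes. The complete proof of the main theorem is in Appendices
\ref{app:method} and \ref{app:main}. Appendix \ref{app:orig} is a supplement on the particular
tests of \cite{emw} and is not used elsewhere.

\section{Overview of results}\label{sec:overview}

Let $|I_n|\to0$, and let $(\eps_n)$ be any sequence with $\eps_n\to0$ and
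$\eps_n\sqrt h\to\infty$. Table \ref{tab} lists the dominant mean regime (DMR), the equilibrium
regime (ER) and the dominant variance regime (DVR) of \cite{emw}. Its last row contains the relaxed
versions of the ER ($\delta=\kappa^2/c$) and of the DVR ($\delta=0$), in which the bump in the
variance does not vanish.

\begin{table}[!htb]
\caption{Signal strength $s$ and sharp constant $C$. The last column is the constant obtained in
\cite{emw} for unknown $\Delta_n$.}\label{tab}
\centering
\begin{tabular}{llccc}
\toprule
regime & assumptions & $s$ & $C$ & $C'$\\
\midrule
DMR & $k=O(1)$, \ $(k/d)^2=o(\eps_n)$ & $\sqrt m\,d$ & $\sqrt2$ & $\sqrt2$\\[0.15cm]
ER & $k=o(\eps_n)$, \ $k=cd\,(1+o(\eps_n))$ & $\sqrt m\,d$ & $\frac{2}{\sqrt{2+c^2}}$
 & $\frac{c+\sqrt{2+3c^2}}{1+c^2}$\\[0.25cm]
DVR & $k=o(\eps_n)$, \ $(d/k)^2=o(\eps_n)$ & $\sqrt m\,k$ & $2$ & $1+\sqrt3$\\[0.15cm]
relaxed & $k=\kappa^2+o(\eps_n)$, \ $d^2=\delta^2+o(\eps_n)$ & $\sqrt m$
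 & $\sqrt{\frac{2}{\delta^2+\kappa^2-\log(1+\kappa^2)}}$ & --\\
\bottomrule
\end{tabular}

\smallskip
\parbox{\textwidth}{\small Here $c>0$, $\kappa>0$ and $\delta\ge0$ are fixed. Multiplying $\eps_n$
by a constant does not affect the assumptions. Hence one may return to the units of $\Delta_n$, or
state the ER with $s=\sqrt m\,k$ and the constants $cC$, $cC'$.}
\end{table}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$. In each row of Table \ref{tab} the following holds.
\begin{itemize}
\item[a)] If $s\le(C-\eps_n)\sqrt h$ for large $n$, then every sequence of tests satisfies
$\bar\alpha+\bar\beta\ge1-o(1)$. In particular, $\limsup\bar\alpha\le\alpha$ implies
$\liminf\bar\beta\ge1-\alpha$.
\item[b)] If $s\ge(C+\eps_n)\sqrt h$ for large $n$, then a likelihood ratio test that does not use
$\Delta_n$ satisfies $\bar\alpha+\bar\beta\le\alpha$ for large $n$. In the DMR this part requires
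only $k=O(1)$.
\end{itemize}
\end{theorem}

\paragraph{$\Delta_n$ known.} The first three rows are the detection boundaries of
\cite[Table 1]{emw}. In the relaxed row, \cite{emw} proves a) and conjectures that it is sharp,
which b) confirms. Two DMR statements of \cite{emw} are false as literally worded. The assumptions
in our DMR row repair them, and Sections \ref{sec:disc} and \ref{sec:adapt} give the
counterexamples.

\paragraph{$\Delta_n$ unknown.} Since $C<C'$ in the ER and the DVR, part b) contains and improves
the adaptive bounds of \cite{emw}. Adaptation has no price. In particular the constant
$1+\sqrt3$, which was considered likely to be sharp there, can be replaced by $2$.

\section{General methodological results}\label{sec:method}

The results of this section, Theorem \ref{thm:lower} and Theorem \ref{thm:upper} hold for every
$n$, all $d\ge0$ and all $k>0$. The likelihood ratio $L_j=\mathrm d\PP_j/\mathrm d\PP_0$ is given
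by
\begin{equation}\label{eq:L}
\log L_j=\frac12\sum_{i\in A_j}\Bigl(Y_i^2-\frac{(Y_i-d)^2}{1+k}-\log(1+k)\Bigr)
=\frac{k}{2(1+k)}\sum_{i\in A_j}\Bigl(Y_i+\frac dk\Bigr)^2+\text{const}.
\end{equation}
Under $\PP_0$ the $L_j$ are i.i.d.\ with mean one, and the law of $L_j$ under $\PP_j$ does not
depend on $j$. Put
\begin{equation}\label{eq:D}
D=\frac m2\bigl(d^2+k-\log(1+k)\bigr),\qquad \rho=\frac{\sqrt D-\sqrt h}{\sqrt{1+k}}.
\end{equation}
The first quantity is the Kullback--Leibler divergence of the bump. The second will measure the
signed distance from the detection boundary.

\begin{lemma}\label{lem:moments}
$\EE_1[\log L_1]=D$ and $\VV_1[\log L_1]\le2(1+k)D$.
\end{lemma}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
For every $t>0$ and every test,
$\bar\alpha+\bar\beta\ge1-\PP_1(L_1>t)-\sqrt{t/l}$.
\end{lemma}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
For every $t>0$ the test $\1\{\max_jL_j>t\}$ has $\bar\alpha\le l/t$ and
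$\bar\beta\le\PP_1(L_1\le t)$.
\end{lemma}

\section{Lower bounds for the detection boundary}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $\rho<0$, then every test satisfies $\bar\alpha+\bar\beta\ge1-10/\rho^2$.
\end{theorem}

\subsection{Discussion}\label{sec:disc}

Theorem 4.1(1) of \cite{emw} states the DMR lower bound assuming only $k/d\to0$ and
$k=o(\eps_n)$. A rate for $k/d$, as in Table \ref{tab}, cannot be dispensed with. Indeed, take
\[
m=l,\qquad \eps_n=h^{-1/4},\qquad d=(\sqrt2-\eps_n)\sqrt{h/m},\qquad k=h^{-1/16}d .
\]
These assumptions hold and $s=(\sqrt2-\eps_n)\sqrt h$. But \eqref{eq:sandwich} below gives
$D=h+(\frac12+o(1))h^{7/8}$. So $\rho\to\infty$, and the bump is detectable by Theorem
\ref{thm:upper}.

Under the weaker assumptions, the proof of Theorem \ref{thm:main} applies verbatim with
$C=2/\sqrt{2+(k/d)^2}$. This is also what the argument of \cite{emw} yields. As this constant tends
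to $\sqrt2$, the leading term of the boundary is not affected.

\section{Upper bounds for the detection boundary}\label{sec:upper}

Let $\Phi_d$ be the test that rejects if $\max_j\log L_j>(D+h)/2$.

\begin{theorem}\label{thm:upper}
If $\rho>0$, then $\bar\alpha(\Phi_d)+\bar\beta(\Phi_d)\le10/\rho^2$.
\end{theorem}

\subsection{Adaptation}\label{sec:adapt}

If the height is unknown, we do not estimate it. We use the test designed for the smallest height
that we wish to detect. For $r>0$ let $d_r$ be the smallest $d\ge0$ for which $\rho\ge r$, that is,
\[
d_r^2=\max\Bigl\{0,\ \frac2m\bigl(\sqrt h+r\sqrt{1+k}\bigr)^2-k+\log(1+k)\Bigr\}.
\]
The test $\Phi_{d_r}$ depends only on $r$, $m$, $l$ and $k$.

\begin{theorem}\label{thm:adapt}
For every true height $d\ge0$ with $\rho\ge r$ we have
$\bar\alpha(\Phi_{d_r})+\bar\beta(\Phi_{d_r})\le10/r^2$.
\end{theorem}

If the sign of the bump is unknown as well, one applies the test to $Y$ and to $-Y$, which at most
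doubles $\bar\alpha$.

The adaptive DMR statement in \cite[Theorem 5.4]{emw} assumes $k/d\to0$ and $1/d=o(\eps_n)$, but
does not mention that $k$ is bounded. Some restriction on $k$ is needed. Take $m=1$,
$\eps_n=h^{-1/2}\log h$, $d=\sqrt{2h}+\log h$ and $k=h^{1/4}$, so that $s=(\sqrt2+\eps_n)\sqrt h$.
As $\log L_1\le Y_1^2/2$, we have
\[
\PP_1(L_1>l/h)\le\PP_1(Y_1^2>2h-2\log h)\to\tfrac12 .
\]
Lemma \ref{lem:lower} with $t=l/h$ then gives $\bar\alpha+\bar\beta\ge\frac12-o(1)$ for every test.

\section{Conclusions and future work}\label{sec:concl}

\paragraph{Summary.} For bounded $k$, a bump is detectable if $\sqrt D-\sqrt h\to\infty$ and
undetectable if $\sqrt D-\sqrt h\to-\infty$, whether or not its height is known. The regimes of
\cite{emw} correspond to different approximations of $D$.

\paragraph{Open issues and extensions.} We have used that the candidate blocks are disjoint and that
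$\sigma_0$, $\sigma_n$ and $|I_n|$ are known. The lower bound persists without these assumptions.
We make no claim about the upper bound in that case.

\appendix

\section{Proofs of Section \ref{sec:method}}\label{app:method}

From $k-\log(1+k)=\int_0^k\frac{u}{1+u}\,\mathrm du$ we get
\begin{equation}\label{eq:sandwich}
\frac{md^2}{2}+\frac{mk^2}{4(1+k)}\ \le\ D\ \le\ \frac{md^2}{2}+\frac{mk^2}{4}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Inserting $Y_i=d+\sqrt{1+k}\,Z_i$ into \eqref{eq:L} gives
\[
\log L_1=D+\sum_{i\in A_1}\Bigl(d\sqrt{1+k}\,Z_i+\frac k2(Z_i^2-1)\Bigr).
\]
The variables $Z_i$ and $Z_i^2-1$ are centered and uncorrelated. So the mean is $D$ and the variance
is $m(1+k)d^2+mk^2/2$, which is at most $2(1+k)D$ by \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $M=l^{-1}\sum_jL_j\1\{L_j\le t\}$. Then $\EE_0[M]\le1$, and by independence
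$\VV_0[M]\le l^{-1}\EE_0[tL_1]=t/l$. Hence
\[
\EE_0[\Phi M]\le\EE_0[\Phi]\,\EE_0[M]+\EE_0\bigl|M-\EE_0[M]\bigr|\le\bar\alpha+\sqrt{t/l}.
\]
The claim follows from
$1-\bar\beta\le l^{-1}\sum_j\EE_0[\Phi L_j]\le\EE_0[\Phi M]+\PP_1(L_1>t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Markov's inequality gives $\PP_0(L_j>t)\le1/t$ for each of the $l$ blocks. Under $\PP_j$ the test
can accept only if $L_j\le t$.
\end{proof}

\section{Proofs of Sections \ref{sec:overview}, \ref{sec:lower} and \ref{sec:upper}}\label{app:main}

\begin{proof}[Proof of Theorems \ref{thm:lower} and \ref{thm:upper}]
Take $\log t=(D+h)/2$, which lies at distance $g=|D-h|/2$ from both $D$ and $h$. Since
$2g=|\rho|\sqrt{1+k}\,(\sqrt D+\sqrt h)$, we have $4g^2\ge\rho^2(1+k)D$ and $2g\ge\rho^2$.
Chebyshev's inequality with Lemma \ref{lem:moments}, and the bound $e^{-y}\le1/(2y)$ for $y>0$, give
\[
\PP_1\bigl(|\log L_1-D|\ge g\bigr)\le\frac{2(1+k)D}{g^2}\le\frac8{\rho^2},
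\qquad e^{-g}\le e^{-g/2}\le\frac2{\rho^2}.
\]
If $\rho<0$, then $\log t=D+g$ and $\sqrt{t/l}=e^{-g/2}$, so Lemma \ref{lem:lower} proves Theorem
\ref{thm:lower}. If $\rho>0$, then $\log t=D-g$ and $l/t=e^{-g}$, so
\begin{equation}\label{eq:up}
l/t+\PP_1(L_1\le t)\le10/\rho^2 ,
\end{equation}
and Lemma \ref{lem:upper} proves Theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Form $L_1$ and $t$ with the height $d_r$, and let $d\ge d_r$ be the true height. By \eqref{eq:L},
$L_1$ is an increasing function of the independent variables $|Y_i+d_r/k|$, $i\in A_1$, where
$Y_i+d_r/k\sim\mathcal N(d+d_r/k,1+k)$. The modulus of a normal variable increases stochastically
with its mean $\mu\ge0$, because
\[
\frac{\partial}{\partial\mu}\PP(|\mu+Z_1|\le u)=\varphi(u+\mu)-\varphi(u-\mu)\le0,\qquad u\ge0,
\]
with $\varphi$ the standard normal density. So $\PP_1(L_1\le t)$ is largest at $d=d_r$, where
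\eqref{eq:up} holds with $\rho\ge r$. The type I error does not depend on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In every row of Table \ref{tab}, $k$ is bounded and
\[
D=(s/C)^2\,\bigl(1+o(\eps_n)\bigr).
\]
In the first three rows this is read off from \eqref{eq:sandwich}, whose two sides equal
$md^2/2$, $md^2(2+c^2)/4$ and $mk^2/4$, respectively, up to a factor $1+o(\eps_n)$. In the last
row it follows from \eqref{eq:D}, as $k-\log(1+k)$ is Lipschitz in $k$.

In case a) we obtain $\sqrt D-\sqrt h\le-(1/C+o(1))\,\eps_n\sqrt h$. Thus $\rho\to-\infty$ and
Theorem \ref{thm:lower} applies. In case b) we obtain $\rho\to\infty$ in the same way, and Theorem
\ref{thm:adapt} applies with $r=\sqrt{10/\alpha}$. Only the lower estimate of $D$ is used for b),
and in the DMR this is $D\ge md^2/2$, which always holds.
\end{proof}

\section{Supplement: the original thresholds}\label{app:orig}

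The upper bounds of \cite{emw} are stated for two particular tests. Theorem \ref{thm:main} does not
need them, but for completeness we verify these statements too. Let $x=\log(l/\alpha)$, let
$\bar Y_j$ be the average over $A_j$, and consider
\begin{align*}
\Psi_1:&\quad W_j=k\sum_{i\in A_j}(Y_i+d/k)^2, && a=k,\\
\Psi_2:&\quad W_j=\frac{k}{1+k}\sum_{i\in A_j}(Y_i-\bar Y_j)^2+m\bar Y_j^2, && a=1.
\end{align*}
Each test rejects if $\max_jW_j>\tau:=\EE_0[W_1]+\sqrt{2x\VV_0[W_1]}+2ax$. These are the
non-adaptive and the adaptive test of \cite{emw}, with the thresholds chosen there.

\begin{proposition}
Both tests have $\bar\alpha\le\alpha$. In the first three rows of Table \ref{tab},
$\bar\beta(\Psi_1)\to0$ if $s\ge(C+\eps_n)\sqrt h$, and $\bar\beta(\Psi_2)\to0$ if
$s\ge(C'+\eps_n)\sqrt h$. Here the DMR assumptions are to be read as $k=O(1)$ together with
$k/d\to0$ for $\Psi_1$, and with $k/d=o(\eps_n)$ for $\Psi_2$.
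\end{proposition}

For bounded $k$, the last condition follows from the assumption $1/d=o(\eps_n)$ of \cite{emw}.

\begin{proof}
We recall the standard tail bounds of \cite{lm,birge,llm} with their proof. Let
$W=\sum_ia_i(Z_i+b_i)^2$ with $0\le a_i\le a$ and variance $v=2\sum_ia_i^2(1+2b_i^2)$. For
$\lambda<1/(2a)$,
\[
\log\EE\bigl[e^{\lambda(W-\EE W)}\bigr]
=\sum_i\Bigl(-\lambda a_i-\frac12\log(1-2\lambda a_i)+\frac{2\lambda^2a_i^2b_i^2}{1-2\lambda a_i}\Bigr)
\le\frac{\lambda^2v}{2(1-2a\lambda_+)}.
\]
Markov's inequality with $1/\lambda=2a+\sqrt{v/(2x)}$, and with $\lambda=-G/v$ for $G>0$, gives
\[
\PP\bigl(W>\EE W+\sqrt{2vx}+2ax\bigr)\le e^{-x},\qquad \PP(W\le\EE W-G)\le e^{-G^2/(2v)}.
\]
Both statistics have this form under $\PP_0$ and $\PP_1$ (for $\Psi_2$ after a rotation), and under
$\PP_0$ their weights are at most the stated $a$. Hence $\bar\alpha\le le^{-x}=\alpha$, and
$\bar\beta\le e^{-G^2/(2v)}$ whenever $G:=\EE_1[W_1]-\tau>0$, where $v=\VV_1[W_1]$. With $B=md^2$
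and $U=mk^2$,
\begin{align*}
\Psi_1:\quad G&=U+2B-2\sqrt{(U+2B)x}+k(B-2x), & v&=2(1+k)^2\bigl(U+2(1+k)B\bigr),\\
\Psi_2:\quad G&\ge\frac{U}{1+k}+B-2\sqrt{(U+1)x}-2x, & v&\le2U+2(1+k)^2+4(1+k)B.
\end{align*}
For $\Psi_1$, the resulting finite sample condition $G\ge\sqrt{2v\log(1/\alpha)}$ for
$\bar\beta\le\alpha$ is that of \cite[Theorem 3.3]{emw}.

In each regime $v=O(s^2)$, $h=O(s^2)$, $x=h(1+o(\eps_n))$ and $\eps_ns\to\infty$. The formulas for
$G$ therefore give $G\ge ps^2-qs\sqrt h-wh-o(\eps_ns^2)$ with the following $(p,q,w)$:
\begin{center}
\begin{tabular}{lccc}
\toprule
 & DMR & ER & DVR\\
\midrule
$\Psi_1$ & $(2,\,2\sqrt2,\,0)$ & $(2+c^2,\,2\sqrt{2+c^2},\,0)$ & $(1,\,2,\,0)$\\
$\Psi_2$ & $(1,\,0,\,2)$ & $(1+c^2,\,2c,\,2)$ & $(1,\,2,\,2)$\\
\bottomrule
\end{tabular}
\end{center}
For $\Psi_1$ in the DMR we used that eventually $B\ge2x$, so that $G\ge2B-2\sqrt{2Bx}$. The positive
root $K$ of $pK^2=qK+w$ is $C$ for $\Psi_1$ and $C'$ for $\Psi_2$. Thus $\sqrt h\le s/(K+\eps_n)$
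yields
\[
G\ge ps^2\Bigl(1-\frac{K}{K+\eps_n}\Bigr)-o(\eps_ns^2)=\Bigl(\frac pK+o(1)\Bigr)\eps_ns^2,
\]
and $G^2/v\to\infty$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{and} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex
set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6:170--176, 1955.

\bibitem{birge} L.~Birg\'e. An alternative point of view on Lepski's method. In \emph{State of the
Art in Probability and Statistics}, IMS Lecture Notes Monogr. Ser. 36, 113--133, 2001.

\bibitem{cw} H.~P. Chan and G.~Walther. Detection with the scan and the average likelihood ratio.
\emph{Statist. Sinica} 23:409--428, 2013.

\bibitem{cd} S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling.
\emph{Ann. Appl. Probab.} 28:1099--1135, 2018. arXiv:1511.01437.

\bibitem{cuff} P.~Cuff. Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory}
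59:7071--7096, 2013. arXiv:1208.4415.

\bibitem{ds} L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses.
\emph{Ann. Statist.} 29:124--152, 2001.

\bibitem{empw} F.~Enikeeva, A.~Munk, M.~Pohlmann and F.~Werner. Bump detection in the presence of
dependency: Does it ease or does it load? \emph{Bernoulli} 26, 2020. arXiv:1906.08017.

\bibitem{emw} F.~Enikeeva, A.~Munk and F.~Werner. Bump detection in heterogeneous Gaussian
regression. \emph{Bernoulli} 24:1266--1306, 2018. arXiv:1504.07390.

\bibitem{fms} K.~Frick, A.~Munk and H.~Sieling. Multiscale change point inference.
\emph{J. R. Stat. Soc. Ser. B} 76:495--580, 2014.

\bibitem{hay} M.~Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and
identification capacity and their application to the wiretap channel. \emph{IEEE Trans. Inform.
Theory} 52:1562--1575, 2006.

\bibitem{is} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under
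Gaussian Models}. Lecture Notes in Statistics 169, Springer, 2003.

\bibitem{llm} B.~Laurent, J.-M. Loubes and C.~Marteau. Non asymptotic minimax rates of testing in
signal detection with heterogeneous variances. \emph{Electron. J. Stat.} 6:91--122, 2012.

\bibitem{lm} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model
selection. \emph{Ann. Statist.} 28:1302--1338, 2000.

\bibitem{ojbh} M.~Oren-Loberman, D.~Jerbi, T.~Bendory and W.~Huleihel. Inhomogeneous submatrix
detection. arXiv:2603.09602, 2026.

\bibitem{psm} F.~Pein, H.~Sieling and A.~Munk. Heterogeneous change point inference.
\emph{J. R. Stat. Soc. Ser. B} 79:1207--1227, 2017. arXiv:1505.04898.

\end{thebibliography}

\end{document}
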